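\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\dH}{d_{\mathrm{H}}}

\begin{document}

\title{A short proof of consistency for balanced $k$-means clustering}
\author{Claude}
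\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchard, Jaffe, and Zhivotovskiy showed that $k$-means clustering can be inconsistent for data with finite mean and infinite variance, and that the excess distortion becomes consistent once each cluster is required to hold polylogarithmically many samples. We give a short proof of this theorem, using only symmetrization and a count of half-spaces. The argument also finds the sharp minimum cluster size $\gamma_n$, which those authors left open. Convergence in probability holds if $\gamma_n\to\infty$, almost sure convergence holds for non-decreasing $\gamma_n$ if $\sum_n 1/(n\gamma_n)<\infty$, and neither condition can be weakened. We also give short proofs of their counterexamples and of their two theorems on the cluster centers.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X,X_1,X_2,\ldots$ be independent and identically distributed in $\R^d$. By Pollard's theorem \cite{Pollard}, $k$-means clustering is strongly consistent if $\E\|X\|^2<\infty$. Blanchard, Jaffe, and Zhivotovskiy \cite{BJZ} asked how much of this survives when only $\E\|X\|<\infty$. They found that one outlier can take over a cluster and destroy consistency, and they proved that a mild lower bound on the cluster sizes repairs the damage. The purpose of this paper is to give a simple proof of that result.

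\subsection{Problem statement}

We assume $\E\|X\|<\infty$ throughout and keep the notation of \cite{BJZ}. Let $\sC_k$ be the family of non-empty subsets of $\R^d$ with at most $k$ points. For $\cC,\cC_0\in\sC_k$, the \emph{excess distortion} is
\[
D_X(\cC\,|\,\cC_0):=\E\Big[\min_{c\in\cC}\|X-c\|^2-\min_{c\in\cC_0}\|X-c\|^2\Big].
\]
Its minimizers over $\cC$ do not depend on $\cC_0$. They form a family $\sC_k(X)$, which may be empty.

The \emph{Voronoi partition} of $\cC$ assigns each point of $\R^d$ to its nearest center, with ties broken by a fixed total order. Write $\bar\mu_n(\cV)$ for the fraction of $X_1,\ldots,X_n$ that lie in a region $\cV$, and $\bar m_n(\cV)$ for their mean. For $0<\gamma\le n$, a partition is \emph{$\gamma$-balanced} if each region contains at least $\gamma$ samples. The balanced $k$-means problem is
\begin{equation}\label{eq:problem}
\begin{cases}
\text{minimize} & \frac1n\sum_{\cV\in\sV}\sum_{i\le n:\,X_i\in\cV}\|X_i-\bar m_n(\cV)\|^2\\
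\text{over} & \gamma\text{-balanced Voronoi partitions }\sV\text{ with at most }k\text{ regions.}
\end{cases}
\end{equation}
Each solution $\sV$ gives a set of centers $\{\bar m_n(\cV):\cV\in\sV\}$, and $\bar\sC_{n,k,\gamma}$ is the family of all these sets. Given a sequence $\gamma_n$, we study
\[
\rho_n:=\max_{\bar\cC\in\bar\sC_{n,k,\gamma_n}}D_X(\bar\cC\,|\,\cC_0)-\inf_{\cC\in\sC_k}D_X(\cC\,|\,\cC_0),
\]
which does not depend on $\cC_0$. As in \cite[Section~5]{BJZ}, the infimum is assumed to be finite, but it need not be attained. These are cases (i) and (ii) of that paper.

\subsection{Main results}

The main consistency theorem of \cite{BJZ}, Theorem~5.4 there, says the following. If $\gamma_n\ll n$, then $\rho_n\to0$ in probability when $\gamma_n\gg(\log n)^2$, and almost surely when $\gamma_n\ge(\log n)^4$. We prove it as Theorem~\ref{thm:main}, with the first condition relaxed to $\gamma_n\to\infty$.

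The original proof rests on a comparison of the empirical and population means of all balanced Voronoi regions \cite[Lemma~5.3]{BJZ}. That comparison needs relative deviation inequalities, a decomposition of each region along the ordered projections of its samples, control of the largest sample, and a tuned truncation level. We never estimate the population mass or mean of a data-dependent region. Instead, we work with the loss function itself and make two observations.
\begin{itemize}
\item The level sets of the loss are unions or intersections of $k$ half-spaces. Integrating over the levels bounds the uniform error by $O((R^2/n)^{1/3})$, for sets of centers of norm at most $R$ of which one is bounded (Lemma~\ref{lem:uniform}).
\item The same bound, applied to a two-point set, shows that balanced centers have norm $O(\sqrt{n/\gamma_n})$ (Lemma~\ref{lem:local}).
\end{itemize}
The error is therefore of order $\gamma_n^{-1/3}$. For $\gamma_n\ge(\log n)^4$ this is summable along the powers of two, and the theorem follows. The whole proof consists of Lemmas~\ref{lem:basic}, \ref{lem:envelope}, \ref{lem:uniform}, and~\ref{lem:local} and the argument below Theorem~\ref{thm:main}.

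The remainder of the paper is not needed for that proof. It determines the sharp balance constraints for the excess distortion, answering that part of the open problem in \cite[Section~1.3]{BJZ}, and it recovers the other principal results of \cite{BJZ}. Table~\ref{tab:summary} gives the correspondence.

\begin{table}[t]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
 & \textbf{in \cite{BJZ}} & \textbf{here}\\
\hline
distortion, in probability & $\gamma_n\gg(\log n)^2$ (Thm.~5.4) & $\gamma_n\to\infty$ (Thm.~\ref{thm:main})\\
\hline
distortion, almost surely & $\gamma_n\ge(\log n)^4$ (Thm.~5.4) & the same (Thm.~\ref{thm:main}), or $\gamma_n$ monotone\\
 & & with $\sum 1/(n\gamma_n)<\infty$ (Prop.~\ref{prop:sharp})\\
\hline
inconsistent distortion & no balance (Ex.~5.2) & up to the thresholds above (Ex.~\ref{ex:distortion})\\
\hline
inconsistent centers & size $\sqrt n/\log n$ (Ex.~4.2) & size $\sqrt n$ (Ex.~\ref{ex:centers})\\
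\hline
centers, linear balance & $X$ has a density (Thm.~4.6) & no density needed (Thm.~\ref{thm:linear})\\
\hline
non-diverging centers & $\gamma_n\ge(\log n)^4$ (Thm.~5.5) & whenever $\rho_n\to0$ a.s. (Thm.~\ref{thm:unified})\\
\hline
\end{tabular}
\caption{The results of \cite{BJZ} and their counterparts in this paper.}
\label{tab:summary}
\end{table}

\subsection{Related literature}

The only earlier proof of the theorem that we know is the one in \cite{BJZ}. From it we take the two-point argument for the tail of $X$, which is reproved in Lemma~\ref{lem:envelope}, and the comparison with a fixed near-optimal partition. The Pareto counterexamples, and their explanation by a single outlier, are also from \cite{BJZ}.

The closest work in method is that of Klochkov, Kroshnin, and Zhivotovskiy \cite{KKZ}, who analyze a balanced median-of-means estimator under finite variance. The idea of proving uniform convergence over sets of centers whose smallest and largest norms are bounded separately comes from there. Subtracting $\|x\|^2$ from the loss is already done in \cite{BDL}.

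Integration over level sets is a known technique for empirical processes. It is used for unbounded losses by Vapnik \cite{Vapnik} and by Cortes, Greenberg, and Mohri \cite{CGM}, and for linear projections within a region in \cite{BJZ}. Our Lemma~\ref{lem:uniform} is closest to Baraud's treatment of bounded classes \cite{Baraud}. The stopping argument in Proposition~\ref{prop:sharp} is that of Hoffmann-J{\o}rgensen \cite{HJ}.

\section{Preliminaries}

Here we rewrite the clustering problem as a maximization and list the textbook facts that we use.

\paragraph{Notation}
We write $a_n\ll b_n$ if $a_n/b_n\to0$. Conditions on $\gamma_n$ need only hold for large $n$. The Hausdorff distance is $\dH$. We set
\[
b:=\E\|X\|+1\qquad\text{and}\qquad M_n:=\frac1n\sum_{i=1}^n\|X_i\|,
\]
so that, almost surely, $M_n\le b$ for all large $n$.

\subsection{Clustering definitions}

Define
\[
\ell_c(x):=\|x\|^2-\|x-c\|^2=2\langle c,x\rangle-\|c\|^2,\qquad f_\cC:=\max_{c\in\cC}\ell_c.
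\]
The population, empirical, and optimal \emph{gains} are
\[
G(\cC):=\E f_\cC(X),\qquad \bar G_n(\cC):=\frac1n\sum_{i=1}^nf_\cC(X_i),\qquad G^*:=\sup_{\cC\in\sC_k}G(\cC)\ge0.
\]
Then $D_X(\cC\,|\,\cC_0)=G(\cC_0)-G(\cC)$. Our standing assumption is thus $G^*<\infty$, and $\rho_n$ is the largest value of $G^*-G(\bar\cC)$ over $\bar\cC\in\bar\sC_{n,k,\gamma_n}$.

If all points of $\cC$ and $\cC'$ have norm at most $R$, then
\begin{equation}\label{eq:lip}
|f_\cC(x)-f_{\cC'}(x)|\le2(\|x\|+R)\,\dH(\cC,\cC'),
\end{equation}
because $\ell_c(x)-\ell_{c'}(x)=\langle c-c',2x-c-c'\rangle$. In particular $G$ is continuous, and suprema over sets of centers can be restricted to countable dense subfamilies. We do so without further mention.

\subsection{Balance and constraints}

The following deterministic lemma is the only place where the main proof uses optimality in \eqref{eq:problem}.

\begin{lemma}\label{lem:basic}
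Let $\bar\cC\in\bar\sC_{n,k,\gamma}$.
\begin{enumerate}
\item[(a)] If $\cC\in\sC_k$ has a $\gamma$-balanced Voronoi partition, then $\bar G_n(\bar\cC)\ge\bar G_n(\cC)$.
\item[(b)] We have $\min_{c\in\bar\cC}\|c\|\le M_n$ and $\max_{c\in\bar\cC}\|c\|\le nM_n/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every region $\cV$ that contains a sample, and every $c\in\R^d$,
\begin{equation}\label{eq:cell}
\frac1n\sum_{i\le n:\,X_i\in\cV}\ell_c(X_i)=\bar\mu_n(\cV)\,\ell_c(\bar m_n(\cV))\le\bar\mu_n(\cV)\|\bar m_n(\cV)\|^2,
\end{equation}
with equality exactly when $c=\bar m_n(\cV)$. So \eqref{eq:problem} amounts to maximizing
$\bar G_n(\sV):=\sum_{\cV\in\sV}\bar\mu_n(\cV)\|\bar m_n(\cV)\|^2$.
Let $\bar\sV$ be a solution that gives $\bar\cC$, and let $\sV$ be the Voronoi partition of $\cC$. Then
\begin{equation}\label{eq:chain}
\bar G_n(\cC)\le\bar G_n(\sV)\le\bar G_n(\bar\sV)\le\bar G_n(\bar\cC).
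\end{equation}
The three steps use \eqref{eq:cell}, optimality, and $\ell_c\le f_{\bar\cC}$ for $c\in\bar\cC$. This proves (a). Part (b) follows from $\sum_{\cV\in\bar\sV}\bar\mu_n(\cV)\|\bar m_n(\cV)\|\le M_n$.
\end{proof}

\subsection{Standard tools}

Let $\sigma_1,\sigma_2,\ldots$ be independent uniform signs, independent of the samples. For the first two facts see \cite[Lemmas~1 and~2]{Baraud}, and for the third see \cite[Chapter~4]{DL}.
\begin{enumerate}
\item[(T1)] \emph{Symmetrization.} For integrable functions $h_{t,i}$, with $t$ in a countable set,
\[
\E\sup_t\Big|\sum_{i=1}^n\big(h_{t,i}(X_i)-\E h_{t,i}(X_i)\big)\Big|\le2\,\E\sup_t\Big|\sum_{i=1}^n\sigma_ih_{t,i}(X_i)\Big|.
\]
\item[(T2)] \emph{Finite maxima.} If $T\subseteq\R^n$ is finite and $\|t\|^2\le N$ on $T$, then $\E\max_{t\in T}|\sum_i\sigma_it_i|\le\sqrt{2N\log(2\#T)}$.
\item[(T3)] \emph{Sauer's lemma for half-spaces.} The sets $\{x:\langle a,x\rangle>t\}$, for $a\in\R^d$ and $t\in\R$, cut out at most $(N+1)^{d+1}$ subsets of any $N$ points.
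\end{enumerate}

\section{Population-level estimates}

For $R>0$, consider the sets of centers
\[
\sK(R):=\Big\{\cC\in\sC_k:\ \min_{c\in\cC}\|c\|\le b,\ \max_{c\in\cC}\|c\|\le R\Big\}.
\]
In this section we bound the functions $f_\cC$ on this class by a single envelope, and we bound the tail of that envelope. Put $w(x):=\|x\|+b$ and $F_R:=\min\{w^2,2Rw\}$.

\begin{lemma}\label{lem:envelope}
Suppose $k\ge2$ and $G^*<\infty$. Then $|f_\cC|\le F_R$ for all $\cC\in\sK(R)$. Moreover, with $r:=4\max\{b^2,2d^2G^*\}$,
\[
\P(F_R(X)>s)\le r\min\Big\{\frac1s,\frac{4R^2}{s^2}\Big\}\qquad\text{for all }s>0.
\]
\end{lemma}

\begin{proof}
The two formulas for $\ell_c$ give $f_\cC(x)\le\min\{\|x\|^2,2R\|x\|\}\le F_R(x)$. A center $c$ of least norm has $\|c\|\le\min\{b,R\}$, so $-f_\cC(x)\le\|c\|(2\|x\|+\|c\|)\le F_R(x)$.

For a unit vector $v$ and $t>0$ we have $f_{\{0,tv\}}(x)\ge t^2\one\{\langle v,x\rangle\ge t\}$, hence $\P(\langle v,X\rangle\ge t)\le G^*/t^2$. A union bound over the $2d$ signed coordinate vectors gives $\P(\|X\|\ge t)\le2d^2G^*/t^2$. Therefore $\P(w(X)>t)\le r/t^2$: this is trivial for $t\le2b$, and for $t>2b$ the event forces $\|X\|>t/2$. Now take $t=\max\{\sqrt s,s/(2R)\}$.
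\end{proof}

\section{Empirical-level convergence of excess distortion}\label{sec:distortion}

This section contains the main theorem. We first record how much balance is necessary. The proof of the example is in Appendix~\ref{app:negative}.

\begin{example}\label{ex:distortion}
Let $d=1$, $k=2$, and $0<p\le1/2$, and suppose that
\begin{equation}\label{eq:pareto}
\P(X\ge t)=pt^{-2},\qquad\P(X\le-t)=(1-p)t^{-2}\qquad\text{for }t\ge1.
\end{equation}
Then $G^*<\infty$. Let $1\le\gamma_n\ll n$. If $\gamma_n\not\to\infty$, then $\rho_n$ does not tend to $0$ in probability. If $\gamma_n$ is non-decreasing and $\sum_n1/(n\gamma_n)=\infty$, then almost surely
\[
\limsup_{n\to\infty}\ \min_{\bar\cC\in\bar\sC_{n,2,\gamma_n}}\big(G^*-G(\bar\cC)\big)\ge\delta_p:=
\begin{cases}4(1-2p)&\text{if }p<1/2,\\2&\text{if }p=1/2.\end{cases}
\]
\end{example}

The positive results come from a bound on the uniform error
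\[
\Delta_n(R):=\frac1n\max_{m\le n}\ \sup_{\cC\in\sK(R)}\Big|\sum_{i=1}^m\big(f_\cC(X_i)-G(\cC)\big)\Big|.
\]
Taking $m=n$ shows that $|\bar G_n-G|\le\Delta_n(R)$ on $\sK(R)$. The maximum over $m$ will give almost sure convergence.

\begin{lemma}\label{lem:uniform}
Suppose $k\ge2$ and $G^*<\infty$. There is a constant $K$, depending only on $k$, $d$, and $r$, such that for all $n\ge1$ and $R>0$,
\[
\E\Delta_n(R)\le K\,(R^2/n)^{1/3}.
\]
\end{lemma}

\begin{proof}
Write $f_\cC=\int_0^\infty h_{\cC,s}\,ds$, where $h_{\cC,s}:=\one\{f_\cC>s\}-\one\{f_\cC<-s\}$. By (T1) and Tonelli's theorem,
\begin{equation}\label{eq:levels}
n\,\E\Delta_n(R)\le2\int_0^\infty\E\sup_{m\le n,\ \cC\in\sK(R)}\Big|\sum_{i=1}^m\sigma_ih_{\cC,s}(X_i)\Big|\,ds.
\end{equation}
Fix $s>0$ and condition on the samples. Let $T$ be the set of vectors $(\one\{i\le m\}h_{\cC,s}(X_i))_{i\le n}$, as $m$ and $\cC$ vary, and let $N$ be the number of indices $i\le n$ with $F_R(X_i)>s$. By Lemma~\ref{lem:envelope}, each vector in $T$ vanishes outside these indices, so its squared norm is at most $N$.

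The set $\{f_\cC>s\}$ is a union, and $\{f_\cC<-s\}$ is an intersection, of at most $k$ sets as in (T3). The choice of $m$ truncates the $N$ indices in at most $N+1$ ways. Hence $\#T\le(N+1)^{2k(d+1)+1}$. Put $\nu:=2k(d+1)+2$. By (T2), the conditional expectation of the supremum in \eqref{eq:levels} is at most
\[
\sqrt{2\nu N\log(N+1)}\le\sqrt{6\nu}\,N^{2/3},
\]
where we used $\log(1+N)\le3\log(1+N^{1/3})\le3N^{1/3}$. Jensen's inequality gives $\E N^{2/3}\le(n\P(F_R(X)>s))^{2/3}$. By Lemma~\ref{lem:envelope}, then,
\[
n\,\E\Delta_n(R)\le2\sqrt{6\nu}\,(nr)^{2/3}\int_0^\infty\min\Big\{\frac1s,\frac{4R^2}{s^2}\Big\}^{2/3}ds
=12\sqrt{6\nu}\,(nr)^{2/3}(4R^2)^{1/3}.\qedhere
\]
\end{proof}

Next we show that a small uniform error keeps the balanced centers inside $\sK(R)$.

\begin{lemma}\label{lem:local}
Suppose $k\ge2$ and $G^*<\infty$, and let $R^2=(G^*+2)n/\gamma$. If $M_n\le b$ and $\Delta_n(R)\le1$, then $\bar\sC_{n,k,\gamma}\subseteq\sK(R)$.
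\end{lemma}

\begin{proof}
Lemma~\ref{lem:basic}(b) provides a center of norm at most $b$. Suppose that a region $\cV$ with at least $\gamma$ samples has a sample mean $c$ with $\|c\|>R$. Let $a:=Rc/\|c\|$. Since $f_{\{0,a\}}\ge\ell_a\one_\cV$, the identity in \eqref{eq:cell} gives
\[
\bar G_n(\{0,a\})\ge\bar\mu_n(\cV)\,(2R\|c\|-R^2)>\frac{\gamma R^2}n=G^*+2.
\]
But $\{0,a\}\in\sK(R)$, so $\bar G_n(\{0,a\})\le G^*+1$. This is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\E\|X\|<\infty$ and $\inf_{\cC\in\sC_k}D_X(\cC\,|\,\cC_0)>-\infty$, where $\cC_0\in\sC_k$. If $1\ll\gamma_n\ll n$, then
\[
\max_{\bar\cC\in\bar\sC_{n,k,\gamma_n}}D_X(\bar\cC\,|\,\cC_0)\longrightarrow\inf_{\cC\in\sC_k}D_X(\cC\,|\,\cC_0)
\]
in probability. If $(\log n)^4\le\gamma_n\ll n$, then the convergence holds almost surely.
\end{theorem}

\begin{proof}
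For $k=1$ we have $\rho_n=\|\bar m_n(\R^d)-\E X\|^2$, and the strong law applies. So let $k\ge2$, and set $R_n^2:=(G^*+2)n/\gamma_n$.

Fix $\varepsilon>0$ and choose $\cC\in\sC_k$ with $G(\cC)>G^*-\varepsilon$. Deleting the centers whose Voronoi regions have probability zero preserves $G(\cC)$ and can only enlarge the other regions. We may thus assume that every region has positive probability. By the strong law and $\gamma_n\ll n$, almost surely the following hold for all large $n$: the Voronoi partition of $\cC$ is $\gamma_n$-balanced, $\bar G_n(\cC)\ge G^*-\varepsilon$, and $M_n\le b$. If also $\Delta_n(R_n)\le1$, then Lemmas~\ref{lem:local} and~\ref{lem:basic}(a) give, for every $\bar\cC\in\bar\sC_{n,k,\gamma_n}$,
\[
G(\bar\cC)\ge\bar G_n(\bar\cC)-\Delta_n(R_n)\ge\bar G_n(\cC)-\Delta_n(R_n)\ge G^*-\varepsilon-\Delta_n(R_n).
\]
It therefore suffices to show that $\Delta_n(R_n)\to0$ in the appropriate sense.

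Lemma~\ref{lem:uniform} gives $\E\Delta_n(R_n)=O(\gamma_n^{-1/3})$, which proves the first claim. For the second, let $g_j:=\min\{\gamma_n:2^{j-1}<n\le2^j\}$. The quantity $n\Delta_n(R)$ is non-decreasing in both $n$ and $R$, so
\begin{equation}\label{eq:blocks}
\max_{2^{j-1}<n\le2^j}\Delta_n(R_n)\le2Z_j,\qquad\text{where }Z_j:=\Delta_{2^j}\Big(\sqrt{(G^*+2)2^j/g_j}\Big).
\end{equation}
By Lemma~\ref{lem:uniform}, $\E Z_j=O(g_j^{-1/3})=O(j^{-4/3})$. This is summable, so $Z_j\to0$ almost surely.
\end{proof}

One further step, given in Appendix~\ref{app:sharp}, yields the almost sure condition that matches Example~\ref{ex:distortion}.

\begin{proposition}\label{prop:sharp}
The almost sure conclusion of Theorem~\ref{thm:main} also holds if $\gamma_n\ll n$ is non-decreasing and $\sum_n1/(n\gamma_n)<\infty$.
\end{proposition}

For instance, $\gamma_n=\log n\,(\log\log n)^{2}$ always suffices, whereas $\gamma_n=\log n\,\log\log n$ does not.

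\section{Empirical-level convergence of cluster centers}\label{sec:centers}

We turn from the distortion to the centers themselves. Without balance they can escape to infinity, as the next example shows. It is proved in Appendix~\ref{app:negative}.

\begin{example}\label{ex:centers}
Let $X$ satisfy \eqref{eq:pareto} with $0<p\le1/2$. Almost surely, every set of unconstrained empirical $2$-means centers lies in $\bar\sC_{n,2,1}$ for $n\ge2$, so Example~\ref{ex:distortion} applies to it. Moreover, almost surely there are infinitely many $n$ for which every such set $\bar\cC$ has $\max\bar\cC\ge6\sqrt n$. This happens even for $p=1/2$, where $\sC_2(X)=\{\{-2,2\}\}$.
\end{example}

The positive results follow from Section~\ref{sec:distortion} by compactness. The hypothesis on $\alpha$ in the first one is the condition $0<\alpha<\alpha_0(X)$ of \cite[Theorem~4.6]{BJZ}.

\begin{theorem}\label{thm:linear}
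Let $\alpha>0$, and suppose that every Voronoi region of some $\cC^*\in\sC_k(X)$ has probability greater than $\alpha$. For $\gamma_n=\alpha n$, almost surely $\rho_n\to0$ and
\[
\max_{\bar\cC\in\bar\sC_{n,k,\alpha n}}\ \inf_{\cC\in\sC_k(X)}\dH(\bar\cC,\cC)\to0.
\]
\end{theorem}

\begin{proof}
Here $G^*=G(\cC^*)<\infty$. The proof of Theorem~\ref{thm:main} used $\gamma_n\ll n$ only to make the partition of $\cC$ eventually balanced. For $\cC=\cC^*$ and $\gamma_n=\alpha n$ this holds by the strong law, so $\rho_n\to0$ almost surely. By Lemma~\ref{lem:basic}(b), all centers eventually have norm at most $b/\alpha$. Every sequence $\bar\cC_n\in\bar\sC_{n,k,\alpha n}$ is therefore precompact in $\sC_k$, and its limit points maximize $G$ by continuity.
\end{proof}

Under weaker balance some centers may diverge, but those that remain are asymptotically optimal for their own number.

\begin{theorem}\label{thm:unified}
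Suppose that $\rho_n\to0$ almost surely, as in Theorem~\ref{thm:main} or Proposition~\ref{prop:sharp}. Then, almost surely, every sequence $\bar\cC_n\in\bar\sC_{n,k,\gamma_n}$ has a decomposition $\bar\cC_n=\cA_n\sqcup\cB_n$ with $\cA_n\ne\varnothing$ and
\[
\min_{1\le k'\le k}\ \inf_{\cC\in\sC_{k'}(X)}\dH(\cA_n,\cC)\to0,\qquad\inf_{c\in\cB_n}\|c\|\to\infty,
\]
where $\inf\varnothing=\infty$.
\end{theorem}

\begin{proof}
Work on the event that $\rho_n\to0$ and $M_n\le b$ eventually. It suffices to find such decompositions along a further subsequence of any given subsequence. Indeed, we can then choose, for each $n$, the decomposition that minimizes the first displayed quantity plus the reciprocal of the second.

Pass to a subsequence along which the number of centers is constant and, after labeling, each center either converges or tends to infinity in norm. Let $\cA_n$ consist of the $k'$ convergent centers and $\cB_n$ of the others. Lemma~\ref{lem:basic}(b) gives $k'\ge1$. Let $\cA\in\sC_{k'}$ be the limit of $\cA_n$. For any $\cA'\in\sC_{k'}$ we have $\cA'\cup\cB_n\in\sC_k$. So, with $f_\varnothing:=-\infty$ and $\mu$ the law of $X$,
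\[
\int\big(\max\{f_{\cA'},f_{\cB_n}\}-\max\{f_{\cA_n},f_{\cB_n}\}\big)\,d\mu=G(\cA'\cup\cB_n)-G(\bar\cC_n)\le\rho_n.
\]
The integrand tends pointwise to $f_{\cA'}-f_\cA$, because $f_{\cB_n}\to-\infty$. Its absolute value is at most $|f_{\cA'}-f_{\cA_n}|$, which is $O(1+\|x\|)$ uniformly in $n$ by \eqref{eq:lip}. Dominated convergence gives $G(\cA')\le G(\cA)$. Hence $\cA\in\sC_{k'}(X)$.
\end{proof}

\appendix

\section{Additional results and proofs}

This appendix proves the sharp sufficient condition and the two examples.

\subsection{The sharp almost sure condition}\label{app:sharp}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $k\ge2$. Put $B:=G^*+3b^2$. Each $\cC\in\sK(R)$ has a center of norm at most $b$, so $G(\cC)\ge-3b^2$ and $|G(\cC)|\le B$. We claim that
\begin{equation}\label{eq:tail}
\P(\Delta_n(R)>5\varepsilon)\le\Big(\frac{K^3}{\varepsilon^3}+\frac{16r}{\varepsilon^2}\Big)\frac{R^2}n\qquad\text{whenever }n\varepsilon\ge2B.
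\end{equation}
Regard $Y_i:=(f_\cC(X_i)-G(\cC))_{\cC\in\sK(R)}$ as a vector with the supremum norm, and let $S_m:=Y_1+\cdots+Y_m$. Set $\tau_0:=0$, and let $\tau_{l+1}$ be the first $m>\tau_l$ with $\|S_m-S_{\tau_l}\|>n\varepsilon$, or $\infty$ if there is none.

Suppose that $\tau_3>n$ and that $\|Y_i\|\le n\varepsilon$ for all $i\le n$. Then each $S_m$ with $m\le n$ is a sum of at most two increments $S_{\tau_{l+1}}-S_{\tau_l}$, each of norm at most $2n\varepsilon$, and a remainder of norm at most $n\varepsilon$. Hence $\Delta_n(R)\le5\varepsilon$.

By the strong Markov property, Markov's inequality, and Lemma~\ref{lem:uniform},
\[
\P(\tau_3\le n)\le\P(\tau_1\le n)^3=\P(\Delta_n(R)>\varepsilon)^3\le\frac{K^3R^2}{\varepsilon^3n}.
\]
By Lemma~\ref{lem:envelope}, $n\P(\|Y_1\|>n\varepsilon)\le n\P(F_R(X)>n\varepsilon/2)\le16rR^2/(\varepsilon^2n)$. This proves \eqref{eq:tail}.

For the variables in \eqref{eq:blocks} we obtain $\P(Z_j>5\varepsilon)=O(1/g_j)=O(1/\gamma_{2^{j-1}})$. This is summable by Cauchy condensation. So $Z_j\to0$ almost surely by Borel--Cantelli, which is what the proof of Theorem~\ref{thm:main} requires.
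\end{proof}

\subsection{The counterexamples}\label{app:negative}

We use three classical results.
\begin{itemize}
\item \emph{Daniels' identity} \cite{Daniels}. The order statistics of $m$ independent uniform variables on $[0,1]$ satisfy $U_{(j)}\ge j/(2m)$ for all $j\le m$ with probability $1/2$.
\item \emph{The Kochen--Stone lemma} \cite{KS}. If $s_J:=\sum_{j\le J}\P(A_j)\to\infty$, then infinitely many of the events $A_j$ occur with probability at least $\limsup_Js_J^2/\sum_{j,l\le J}\P(A_j\cap A_l)$.
\item \emph{The Hewitt--Savage law} \cite{HS}. An event that is invariant under finite permutations of $X_1,X_2,\ldots$ has probability $0$ or $1$.
\end{itemize}
Both examples follow from one lemma.

\begin{lemma}\label{lem:outlier}
Let $X$ satisfy \eqref{eq:pareto} with $p>0$, and let $1\le\gamma_n\le n/2$ be integers. There are events $\cE_n$ with $\P(\cE_n)\ge p/(648\gamma_n)$ on which every $\bar\cC\in\bar\sC_{n,2,\gamma_n}$ has $\max\bar\cC\ge6\sqrt{n/\gamma_n}$. If $\sum_j1/\gamma_{2^j}=\infty$, then almost surely infinitely many $\cE_n$ occur.
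\end{lemma}

\begin{proof}
Write $\gamma=\gamma_n$, $u_n:=18\sqrt{n\gamma}$, and $q_n:=n\P(X>u_n)=p/(324\gamma)$. Let $\cE_n$ be the event that $X_1,\ldots,X_n$ are distinct, that one of them, $X_i$, exceeds $u_n$, and that the $j$th largest absolute value among the other $n-1$ is at most $\sqrt{2n/j}$ for each $j$. The index $i$ is then unique, and $|X|^{-2}$ is uniform on $[0,1]$. So Daniels' identity gives $\P(\cE_n)\ge q_n/2$.

Suppose that $\cE_n$ holds. The absolute values of any $m$ samples other than $X_i$ sum to at most $2\sqrt{2nm}\le3\sqrt{nm}$. For a region $\cV$ with $m$ samples, put $z(\cV):=\sqrt{m/n}\,\bar m_n(\cV)$, so that $\bar G_n(\sV)=\sum_{\cV\in\sV}z(\cV)^2$. With $y:=X_i/\sqrt{n\gamma}>18$, we get
\begin{equation}\label{eq:z}
|z(\cV)|\le3\quad\text{if }X_i\notin\cV,\qquad\big|z(\cV)-y\sqrt{\gamma/m}\big|\le3\quad\text{if }X_i\in\cV.
\end{equation}
Splitting off the $\gamma$ largest samples gives a balanced partition with $\sqrt{\bar G_n}\ge y-3$. In an optimal partition, the region $\cV$ that contains $X_i$ therefore has $|z(\cV)|\ge y-6>12$. Since $z(\cV)\ge-3$, this means $z(\cV)\ge y-6$. Now \eqref{eq:z} gives $y\sqrt{\gamma/m}\ge y-9\ge y/2$, so $m\le4\gamma$. Hence $\bar m_n(\cV)=z(\cV)\sqrt{n/m}\ge6\sqrt{n/\gamma}$.

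For the last claim let $A_j:=\cE_{2^j}$, so that $\sum_j\P(A_j)=\infty$. Let $j<l$. On $A_l$, a sample exceeding $u_{2^l}$ occurs either among the first $2^j$ samples or among the later ones, and the later ones are independent of $A_j$. Thus
\[
\P(A_j\cap A_l)\le q_{2^l}\big(2^{j-l}+\P(A_j)\big)\le2\P(A_l)\big(2^{j-l}+\P(A_j)\big).
\]
Summing gives $\sum_{j,l\le J}\P(A_j\cap A_l)\le5s_J+2s_J^2$. By Kochen--Stone, infinitely many $A_j$ occur with probability at least $1/2$. Each $\cE_n$ is symmetric in $X_1,\ldots,X_n$, so this probability is $1$ by Hewitt--Savage.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:distortion}]
For $s>0$ we have $\E(|X|-s)_+\le1/s$. Hence $\E(\ell_c(X))_+\le2|c|\,\E(|X|-|c|/2)_+\le4$ for every $c$, and $G^*\le8$.

For $s\ge1$ we have $\E(X-s)_+=p/s$. So for $a<c$ with $a+c\ge2$,
\[
G(\{a,c\})=\E\ell_a(X)+2(c-a)\,\E\Big(X-\frac{a+c}2\Big)_+=(\E X)^2-(a-\E X)^2+4p\,\frac{c-a}{c+a}.
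\]
The mirror image of this formula, with $a=\E X$ and $c\to-\infty$, shows that $G^*\ge(\E X)^2+4(1-p)$. For $p=1/2$ we instead use $\E X=0$ and $G^*\ge G(\{-2,2\})=4$. In both cases,
\begin{equation}\label{eq:gap}
G^*-G(\{a,c\})\ge\delta_p-o(1)\qquad\text{as }c\to\infty,\text{ uniformly in }|a|\le b.
\end{equation}

Rounding $\gamma_n$ up changes neither the problem nor the hypotheses, so we may apply Lemma~\ref{lem:outlier}. For large $n$, on $\cE_n\cap\{M_n\le b\}$, every $\bar\cC\in\bar\sC_{n,2,\gamma_n}$ has the form $\{a,c\}$ with $c\ge6\sqrt{n/\gamma_n}\to\infty$ and, by Lemma~\ref{lem:basic}(b), $|a|\le b$. If $\gamma_n$ is bounded along a subsequence, then these events have probability bounded away from zero for large $n$ in that subsequence. If $\gamma_n$ is non-decreasing and $\sum_n1/(n\gamma_n)=\infty$, then $\sum_j1/\gamma_{2^j}=\infty$, and almost surely they occur infinitely often. Both claims now follow from \eqref{eq:gap}.
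\end{proof}

\begin{proof}[Proof of Example~\ref{ex:centers}]
Suppose that the $n\ge2$ samples are distinct and that $\cC$ maximizes $\bar G_n$ over $\sC_2$. Then $\cC$ has two regions that both contain a sample, since a spare center could be placed on a sample to increase $\bar G_n$. So \eqref{eq:chain} applies with $\gamma=1$, and all its inequalities must be equalities. The first two give $\cC\in\bar\sC_{n,2,1}$. Lemma~\ref{lem:outlier} with $\gamma_n=1$ now gives the bound $6\sqrt n$.

Finally, let $p=1/2$. By the population version of \eqref{eq:cell}, $G(\cC)\le\sum_\cV\P(X\in\cV)\,\E[X\,|\,X\in\cV]^2$, where the sum is over the non-null Voronoi regions of $\cC$. Equality requires their centers to be their conditional means. With one such region the sum is $0$. With two, the lighter having mass $q\le1/2$, the values of $\E[X\one\{X\in\cV\}]$ are $\pm\sqrt{2q}$, and the sum is $2/(1-q)\le4$. The value $4$ forces $q=1/2$, where the conditional means are $\pm2$. Since $G(\{-2,2\})=4$, this set is the unique optimum.
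\end{proof}

\end{document}
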